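\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{Teo}{Theorem}
\newtheorem{col}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,{\rm d}}

\title{Gradient and likelihood ratio statistics: higher-order expansions
and Bartlett corrections for discrete data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expansions for the null distributions of the gradient, likelihood ratio, Wald and
score statistics are usually justified by Cram\'er's condition, which no discrete
model satisfies. We prove that the usual expansions, with no oscillating term, are
nevertheless valid in two broad situations. First, if the efficient scores of an
analytic model span enough dimensions, the expansions hold to any prescribed order at
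almost every parameter value. In particular, a regular analytic one-parameter model
either is a curved exponential family or admits expansions of every order almost
everywhere. Second, curvature of the null hypothesis can replace Cram\'er's condition.
In every hierarchical log-linear model containing the main effects, Bartlett and
Bartlett-type corrections reduce the error to $O(n^{-1-\delta})$ at every parameter
value when there are at least four degrees of freedom, and at almost every parameter
value otherwise. The number four cannot be lowered.\\

\noindent{\it Key-words:} Asymptotic expansion; Bartlett-type correction; Contingency
table; Diophantine approximation; Discrete data; Gradient statistic.
\end{abstract}

\section{Introduction}

Large-sample tests are routinely refined by expanding the null distribution of the
statistic and removing the term of order $n^{-1}$. Lawley (1956) did this for the
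likelihood ratio statistic, and Cordeiro and Ferrari (1991) for a wide class that
includes the score statistic. Vargas, Ferrari and Lemonte (2013) obtained the expansion
and the correction for the gradient statistic of Terrell (2002). The resulting formulas
involve only cumulants of log-likelihood derivatives, so they can be evaluated for counts
as easily as for continuous data. Whether they are then correct is the subject of this paper.

Let $x_1,\ldots,x_n$ be independent with density $f(\cdot;\theta)$, where
$\theta=(\theta_1,\theta_2)$ lies in a connected open set $\Theta\subset\R^p$ and
$\theta_1$ has $q$ components. Write $\ell$ for the average log-likelihood and $U$ for its
gradient. Let $\widehat\theta$ and $\widetilde\theta$ be the maximum likelihood estimators
without and with the restriction $\mathcal H_0:\theta_1=\theta_{10}$. The gradient statistic is
$nU(\widetilde\theta)^\top(\widehat\theta-\widetilde\theta)$. For it, as for the three classical
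statistics, formal calculation gives
\begin{equation}\label{formal}
\Pr(S\le x)\approx F_k(x)=G_q(x)+\sum_{1\le j\le k/2}n^{-j}\sum_i c_{ji}(\theta)G_{q+2i}(x),
\end{equation}
where $G_z$ is the $\chi^2_z$ distribution function and the inner sums are finite. Theorem~1 of
Vargas et al.\ (2013) gives $F_2$ for the gradient statistic. Rigorous versions of
\eqref{formal} (Bhattacharya and Ghosh, 1978; Chandra and Ghosh, 1979) assume Cram\'er's condition.

For lattice data there is an additional discontinuous term (Esseen, 1945; Yarnold, 1972), and its
known bounds are at least as large as the term that the correction removes. For a simple
multinomial hypothesis with $N$ cells, G\"otze and Ulyanov (2003) proved the rate $O(n^{-1})$ for
Pearson's statistic when $N\ge6$. Ulyanov and Zubov (2009) obtained $O(n^{-1+1/N})$ for power
divergence statistics. Frydenberg and Jensen (1989) asked whether the Bartlett correction is really
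an improvement in the discrete case, and gave numerical evidence that it need not be. Corrections for
contingency tables (Williams, 1976; Taneichi and Sekiya, 2007) are derived from the smooth part of the
expansion alone. Puchkin and Ulyanov (2023) obtain better rates by randomising the statistic.

The closest positive results concern sums. Breuillard (2005), Angst and Poly (2017) and Dolgopyat and
Fernando (2023) obtain Edgeworth expansions for discrete laws whose atoms are Diophantine or generic;
see also Decrouez and Hall (2014). In a parametric model the atoms of the log-likelihood derivatives
are not generic. They are tied to a few parameters, and some of them may stay on a lattice for all $\theta$.

We identify two mechanisms that make the discontinuous term negligible. One is the movement of the
efficient score with $\theta$, which gives expansions of arbitrary order almost everywhere. The other
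is the curvature of the null hypothesis, which justifies the $n^{-1}$ term. Together with a lower bound,
the second settles the question of Frydenberg and Jensen, in its asymptotic form, for goodness-of-fit tests
of hierarchical log-linear models with at least four degrees of freedom, and for almost all parameter values
with fewer. We know of no earlier proof of an error $o(n^{-1})$ for these tests.

Section~\ref{main} states the general results. Section~\ref{one} applies them to models with one or two
parameters, and Section~\ref{loglin} to log-linear models. Section~\ref{disc} discusses their limits.
The longer proofs are in four appendices.

\section{The main results}\label{main}

We assume the following throughout.
\begin{itemize}
\item[(R1)] The density is positive and $\log f(x;\cdot)$ is real analytic. Every $\theta$ has a
neighbourhood on which each derivative of $\log f$ is bounded by a function of $x$ with all moments
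finite under $\theta$.
\item[(R2)] Expectations of products of these derivatives are smooth in $\theta$ and obey the Bartlett
identities. The information matrix $\bm K(\theta)$ is positive definite and real analytic.
\item[(R3)] For each $\varepsilon>0$ and each $A$, with probability $1-O(n^{-A})$ under $\mathcal H_0$,
the estimators are local maximisers lying within $\varepsilon$ of $\theta$.
\end{itemize}

The symbol $S$ stands for the gradient, likelihood ratio, Wald or score statistic, or for the
corrected version $S\{1-(c+bS+aS^2)\}$ of one of them. Here $a,b,c$ are the coefficients of
Cordeiro and Ferrari (1991), evaluated at $\widetilde\theta$. For a corrected statistic
$F_2=G_q$. We say that the expansion is \emph{valid to order $k$ at $\theta$} if, when $\theta$ is
the true parameter and $\mathcal H_0$ specifies the true value of $\theta_1$,
\[
\sup_x|\Pr(S\le x)-F_k(x)|=O(n^{-k/2-\delta})\quad\text{for some }\delta>0 .
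\]

Let $\N$ be a connected analytic submanifold of $\Theta$ of positive dimension. ``Almost every''
refers to Lebesgue measure on $\N$. The main choices are the null set, for a test with nuisance
parameters, and $\Theta$ itself, for confidence regions.

Let $U^*(x;\theta)=\partial_{\theta_1}\log f-\bm K_{12}\bm K_{22}^{-1}\partial_{\theta_2}\log f$ be the
efficient score. For a tuple $\bm x=(x_0,\ldots,x_r)$ of sample points, let $B(\theta)$ be the $r\times q$
matrix with rows $U^*(x_i;\theta)-U^*(x_0;\theta)$. Let $\rho(\bm x)$ be the least dimension of a subspace
$E\subset\R^r$ such that, for every $\theta\in\N$, $B(\theta)u\in E$ for some $u\ne0$. The
\emph{score rank} is
\[
\rho=\sup_r\ \operatorname*{ess\,sup}_{\bm x}\rho(\bm x).
\]
When $q=1$, it is simply the dimension of the span of the functions $U^*(\cdot;\theta)$, $\theta\in\N$,
modulo constants. Put
\[
\rho_k=\sum_{j=1}^k(k+1-j)\binom{p+j-1}{j}.
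\]

\begin{Teo}\label{T1}
On any sample space, if $\rho>\rho_k$, the expansion is valid to order $k$ at almost every
$\theta\in\N$. If $\rho=\infty$, it is valid to every order at almost every $\theta\in\N$.
\end{Teo}
\begin{proof}
See Appendices 1 and 2.
\end{proof}

\begin{col}
At almost every $\theta\in\N$, the distribution function of a corrected statistic differs from $G_q$
by $O(n^{-1-\delta})$ if $\rho>p(p+5)/2$, and by $O(n^{-2})$ if $\rho>\rho_4$.
\end{col}

Contingency tables have small score rank, and for them we use curvature. Let $\kappa^{j,r}$ be the entries
of $\bm K^{-1}$, and let $\kappa_{jrs}$ be the expected third derivatives of $\log f$. Let $z=(z_j,z_{jr})$
range over the span of the differences, between sample points, of the vector of first and second derivatives
of $\log f$. With summation over repeated indices, put $y^j=\kappa^{j,r}z_r$. On the subspace
$y^1=\cdots=y^q=0$ define the quadratic forms
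\[
Q_u(z)=\sum_{a=1}^q u_a\,\kappa^{a,j}\bigl(z_{jr}y^r+\tfrac12\kappa_{jrs}y^ry^s\bigr),\qquad u\in\R^q .
\]
Up to a constant factor, these are the second fundamental forms of the set of data for which
$\widehat\theta_1=\theta_{10}$. Let $q_1$ be the dimension of the space $\{Q_u\}$. Our condition at $\theta$ is
\begin{itemize}
\item[(C)] Every nonzero $Q_u$ has rank at least two. Either $q_1=q$, or $q\ge4$ and $q_1\ge2$.
\end{itemize}

\begin{Teo}\label{T2}
Let the sample space be countable.
\begin{itemize}
\item[(a)] If $q\ge4$, the expansion is valid to order $2$ at every $\theta$ satisfying {\rm(C)}.
\item[(b)] If $q\le3$ and $q+2\rho\ge6$, it is valid to order $2$ at almost every $\theta\in\N$
satisfying {\rm(C)}.
\end{itemize}
\end{Teo}
\begin{proof}
See Appendices 1 and 3.
\end{proof}

Some condition like (C) is needed in part (a), however large $q$ is. For equiprobable multinomial cells,
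Pearson's statistic, which is a score statistic, lies on a lattice of span of order $n^{-1}$. It therefore
has atoms of at least that order.

\section{Models with one or two parameters}\label{one}

Take $p=q=1$ and $\N=\Theta$, so that $\rho_k=k(k+1)/2$. If $\rho<\infty$, integration of the score in
$\theta$ shows that the model is a curved exponential family.

\begin{col}
A one-parameter model satisfying {\rm(R1)--(R3)} either is a curved exponential family, or has
expansions valid to every order at almost every $\theta$.
\end{col}

The first alternative is a real exception. If the canonical statistic takes values in $\Z^r$, then $S$ takes
one of $O(n^{r/2})$ values with probability at least $1/2$. It has an atom of order at least $n^{-r/2}$,
and the expansion is nowhere valid to order $r$.

\begin{ex}(Mixture of two known distributions)
Let $f=(1-\theta)f_0+\theta f_1$, $0<\theta<1$, where $f_1/f_0$ takes $N$ distinct values $1+c_i$. The
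scores are $c_i/(1+\theta c_i)$. The nonzero ones have distinct poles, so $\rho=N-1$. At almost every
$\theta$ the corrected statistics have error $o(n^{-1})$ if $N\ge5$, and $O(n^{-2})$ if $N\ge12$.
\end{ex}

\begin{ex}(Negative binomial distribution)
Let the shape $\phi$ be of interest and the mean $\beta$ be the nuisance parameter. The two are orthogonal.
Up to a constant, the score for $\phi$ is $\sum_{i<x}(\phi+i)^{-1}-x/(\phi+\beta)$. Its second differences in
$x$ are linearly independent functions of $\phi$, so $\rho=\infty$ on $\N=\Theta$. The expansions are valid
to every order for almost all $(\phi,\beta)$, although the score for $\beta$ is always a lattice variable.
\end{ex}

\section{Log-linear models}\label{loglin}

Consider a multinomial table with positive cell probabilities $\pi$. Let $\mathcal H_0$ be a hierarchical
log-linear model that contains all main effects and has $q\ge1$ residual degrees of freedom. It is tested
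against the saturated model, with $\theta_1$ the vector of omitted interactions. The score statistic is
Pearson's statistic, and the likelihood ratio statistic is the deviance.

\begin{Teo}\label{T3}
\begin{itemize}
\item[(a)] If $q\ge4$, the expansion is valid to order $2$ at every point of $\mathcal H_0$.
\item[(b)] If $q\le3$, it is valid to order $2$ at almost every point of $\mathcal H_0$.
\item[(c)] For independence in a two-way table with $q\le3$ and rational marginal probabilities, there is
$c>0$ such that $\sup_x|\Pr(S\le x)-F_2(x)|\ge cn^{-(q+1)/4}$ for infinitely many $n$.
\end{itemize}
\end{Teo}

\begin{proof}
Let $\mathcal L$ be the linear space of functions on the cells that defines the model. The efficient scores
are the functions $U_u$ orthogonal to $\mathcal L$ in $L^2(\pi)$. For centred $g\in\mathcal L$, the
probabilities proportional to $\pi e^{sg}$ stay in $\mathcal H_0$ and equal
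$\pi\{1+sg+s^2(g^2-Eg^2)/2+\cdots\}$. Hence, after a linear change of $u$, the form $Q_u$ is
$g\mapsto-E(U_ug^2)/2$ on $\mathcal L$ modulo constants.

The space $\mathcal L$ is spanned by functions $g$ that depend on a single generator of the model. For these,
$g^2\in\mathcal L$ and $Q_u(g)=0$. A semidefinite $Q_u$ is therefore zero, so no $Q_u$ has rank one.

Call a set of variables \emph{covered} if it is the union of two interactions of the model. Products of two
members of $\mathcal L$ span the hierarchical space of the covered sets. So $q_1$ is the total dimension of the
covered interactions that are not in the model. If $q_1<q$, let $D$ be a minimal uncovered set, and let $A$ be a
maximal subset of $D$ that is in the model. Then $A$ is nonempty and $D\setminus A$ contains two variables $i,j$.
The three distinct sets $A\cup\{i\}$, $A\cup\{j\}$ and $D\setminus A$ are covered and are not in the model.
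Thus $q_1\ge3$ and $q\ge4$. This proves (C) at every null point, and (a) follows.

Take $\N=\mathcal H_0$. If $\rho\le1$, some nonconstant function $v$ is uncorrelated with $\mathcal L$ at every
null point. Then $E_\pi v$ is constant on $\mathcal H_0$. The closure of $\mathcal H_0$ contains all point masses,
so $v$ is constant, a contradiction. Hence $\rho\ge2$. If $q=1$, the table is $2^m$ with $m\ge2$, only the top
interaction is omitted, and the efficient score is proportional to $(-1)^{x_1+\cdots+x_m}/\pi(x)$. As $\pi$
runs through the product distributions these functions span all functions on the cells, so $\rho=2^m-1\ge3$.
Theorem~\ref{T2} gives (b). Part (c) is proved in Appendix~4.
\end{proof}

For example, the corrected tests of independence have error $o(n^{-1})$ for all margins in a $3\times3$ or a
$2\times5$ table. In the $2\times2$, $2\times3$ and $2\times4$ tables this holds for almost all margins, and
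fails on a dense set of margins.

\section{Discussion}\label{disc}

The smooth expansions and the corrections built on them are correct for a large class of discrete models, with
no randomisation and no continuity correction. Discreteness spoils them only when the direction of the efficient
score is too close to a direction of the lattice of counts, and the null hypothesis does not curve enough to
offset this.

The results are pointwise in $\theta$, and Theorem~\ref{T3}(c) shows that the almost-everywhere statements cannot
in general be made uniform. The exponent $\delta$ given by the proofs is small, and we have made no numerical study.
The threshold $q\ge4$ is sharp, but we do not claim this for $\rho_k$. Theorem~\ref{T2} does not cover flat
hypotheses, such as a simple multinomial one. The exact order of the remainder in Theorem~\ref{T3} remains open.

{\small
\appendix
\section*{Appendix 1}
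\subsection*{Reduction to high frequencies}

Put $R=n^{1/2}$ and $e(x)=\exp(2\pi{\rm i}x)$. Fix $k$, put $m=2k+3$, and let $\delta>0$ be small. A quantity
is \emph{negligible} if it is $O(R^{-A})$ for every $A$. We write $X\lesssim X'$ for $|X|=O(R^{C\delta}X')$,
where $C$ depends only on $p$ and $k$, and in particular not on $\delta$. A smooth function is \emph{tame} if its
derivatives of order $j$ are $O(R^{C\delta(1+j)})$ for all $j\ge0$, with $C$ also free of $j$. If $F$ is real and
tame, so is $e(F)$. The Fourier transform of a tame function supported in a ball of radius $\lesssim1$ is negligible,
and rapidly decreasing, outside another such ball.

Let $Y(x)$ collect the derivatives of $\log f(x;\cdot)$ at $\theta$ of orders $1$ to $m+1$. Put
$Z=R^{-1}\sum_i\{Y(x_i)-EY\}$, and let $\V$ be the range of its covariance matrix. Write
$\bm K_*=\bm K_{11}-\bm K_{12}\bm K_{22}^{-1}\bm K_{21}$.

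\begin{lemma}\label{L1}
There is a polynomial map $T=\sum_{i=0}^mR^{-i}P_i(Z)$ into $\R^q$ such that $|S-|T|^2|\le R^{1-m}$ outside an
event of negligible probability. Here $P_0(Z)=\bm K_*^{-1/2}R^{-1}\sum_iU^*(x_i;\theta)$. The polynomial $P_i$ has
the parity of $i+1$ and involves only derivatives of order at most $i+1$. Also $P_1$ is quadratic, and
$u\cdot P_1=Q_{\bm K_*^{1/2}u}$ on $\V\cap\ker P_0$.
\end{lemma}

\begin{proof}
Outside an event of negligible probability, $|Z|\le R^\delta$, the derivatives of $\ell$ are bounded near $\theta$,
and $\ell$ is uniformly concave there. By (R3), both estimators are then within $O(R^{\delta-1})$ of $\theta$.
Replacing $\ell$ by its Taylor polynomial of degree $m+1$ changes them by $\lesssim R^{-m-1}$, and $S$ by
$\lesssim R^{-m}$.

For the polynomial likelihood, the implicit function theorem makes the estimators smooth functions of $z=Z/R$.
Put $\Delta(z)=\widehat\theta_1-\theta_1$. The profile score vanishes at $\widehat\theta_1$. By Taylor's formula with
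integral remainder, each of the four statistics is $n\Delta^\top H(z)\Delta$, with $H$ smooth and symmetric and
$H(0)=\bm K_*$. Let $T$ be the Taylor polynomial of $RH^{1/2}\Delta$. A derivative of order $j$ enters $\Delta$
multiplied by at least $j-1$ further factors of $z$, and enters $H$ multiplied by at least $j-2$. This gives the
statement on $P_i$. The formulas for $P_0$ and $P_1$ come from solving the likelihood equation to second order.
For a corrected statistic, multiply $T$ by the square root of the correction factor and expand again. This preserves
these properties and changes only the $P_i$ with $i\ge2$.
\end{proof}

Let $\chi(z)$ be a tame cutoff equal to $1$ for $|z|\le R^\delta$ and to $0$ for $|z|\ge2R^\delta$. Let $\psi$ be the
formal Edgeworth density of $Z$ on $\V$, with $M$ terms, where $M$ is large. Changing variables and using the parities gives
\begin{equation}\label{smooth}
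\int\chi\,1\{|T|\le t\}\,\psi\dd z=F_k(t^2)+O(R^{-k-1})
\end{equation}
uniformly in $t$. This calculation needs no continuity assumption, and it is the one that produces \eqref{formal}
(Bhattacharya and Ghosh, 1978; Chandra and Ghosh, 1979).

Take a probability density on $\R^q$ whose Fourier transform is smooth and supported in the unit ball, and rescale it to
width $R^{-k-\delta}$. Let $g_t$ be its convolution with the indicator of $\{|\tau|\le t\}$. Split
$g_t=g_t^{\rm lo}+g_t^{\rm hi}$ by a smooth radial Fourier cutoff. The transform of $g_t^{\rm lo}$ is supported in
$|\xi|\le2R^{1-\delta}$, and that of $g_t^{\rm hi}$ in $R^{1-\delta}\le|\xi|\le R^{k+\delta}$.

\begin{lemma}\label{L2}
If $E\{\chi(Z)g_t^{\rm hi}(T)\}=O(R^{-k-\delta/2})$ uniformly in $0<t\le R^{2\delta}$, the expansion is valid to
order $k$ at $\theta$.
\end{lemma}

\begin{proof}
For $|\xi|\le2R^{1-\delta}$, the derivatives of order $j$ of $\chi e(\xi\cdot T)$ are $O(R^{(1-\delta)j})$. Its Fourier
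transform on $\V$ is therefore negligible in $L^1$ outside $|\omega|\le R^{1-\delta/2}$. Inside this ball the
characteristic function of $Z$ differs from that of $\psi$ by $O(R^{-M}e^{-c|\omega|^2})$ (Bhattacharya and Ranga Rao,
1976, Section~9). So $E\chi g_t^{\rm lo}(T)$ and $\int\chi g_t^{\rm lo}(T)\psi$ differ by $O(R^{-k-1})$ when $M$ is large.

On the support of $\chi$ we can use $T$ as $q$ of the coordinates. Integration by parts then shows that
$\int\chi g_t^{\rm hi}(T)\psi$ is negligible. Finally, up to negligible terms, the indicator of $\{|\tau|\le t\}$ lies
between $g_{t-s}$ and $g_{t+s}$, where $s=R^{-k-\delta/2}$ and $g_t=0$ for $t\le0$. Since $F_k(t^2)$ is Lipschitz in $t$,
the claim follows from \eqref{smooth} and Lemma~\ref{L1}.
\end{proof}

\section*{Appendix 2}
\subsection*{Proof of Theorem \ref{T1}}

We use the following consequence of Proposition~3.4 and Theorem~5.2 of Kleinbock and Margulis (1998). Let $\mathcal A$ be a
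finite-dimensional space of analytic functions on $\N$, and fix $r$. Each point of $\N$ is the centre of a coordinate ball
$\mathcal B$ for which there is $\alpha>0$ with these properties.
\begin{itemize}
\item[(KM1)] Uniformly in $F\in\mathcal A$, the set of $\theta\in\mathcal B$ with
$|F(\theta)|<\varepsilon\sup_{\mathcal B}|F|$ has measure $O(\varepsilon^\alpha)$.
\item[(KM2)] Let $G(\theta)$ be a positive definite matrix of order $s\le r$. Suppose that the squared covolume under $G$ of
each nonzero primitive subgroup of $\Z^s$ belongs to $\mathcal A$, and has supremum over $\mathcal B$ at least $c>0$. Then the
set of $\theta\in\mathcal B$ for which $h^\top Gh<\varepsilon^2$ for some nonzero $h\in\Z^s$ has measure
$O_c(\varepsilon^\alpha)$.
\end{itemize}

Fix a tuple $\bm x=(x_0,\ldots,x_r)$ with $\rho(\bm x)>\rho_k$. Let the $i$th row of $W_j(\theta)$ contain the differences,
between $x_i$ and $x_0$, of the derivatives of order $j$ of $\log f$. Put $\eta=1/(2r)$ and
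\[
\Sigma_\theta=R^{-2}I+\sum_{j=1}^kR^{2(k-j)}W_j(\theta)W_j(\theta)^\top .
\]
The next lemma confines all resonant integer vectors to a subspace that the efficient score avoids. The idea of separating off
an extremal subgroup comes from the use of Harder--Narasimhan filtrations in non-divergence estimates (Lindenstrauss et al.,
2019; de Saxc\'e, 2023).

\begin{lemma}\label{L3}
For almost every $\theta\in\N$ and all large $R$, there is a subspace $E\subset\R^r$ such that:
\begin{itemize}
\item[(i)] every $h\in\Z^r$ with $h^\top\Sigma_\theta^{-1}h\le R^{\eta/2}$ lies in $E$;
\item[(ii)] ${\rm dist}(B(\theta)u,E)\ge R^{-\delta}|u|$ for all $u\in\R^q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the polynomials of degree at most $2r^2$ in the entries of $B,W_1,\ldots,W_k$, and work in a ball
$\mathcal B$ as above. For a primitive subgroup $\Lambda\subset\Z^r$, let $v(\Lambda)$ be the supremum over $\mathcal B$ of its
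covolume under $\Sigma_\theta$, with $v(\{0\})=1$. Choose $\Lambda_0$ to minimise $R^{\eta\,{\rm rank}\,\Lambda}v(\Lambda)$.
Let $s$ be its rank and put $E=\Lambda_0^\perp$. This subspace does not depend on $\theta\in\mathcal B$.

We first bound $c=\dim E=r-s$. The eigenvalues of $R^2\Sigma_\theta$ are at least $1$. By Hadamard's inequality and the identity
$\det(I+VV^\top)=\det(I+V^\top V)$, their product is $O(R^{2\rho_k})$. So the product of the $c$ largest eigenvalues of
$\Sigma_\theta^{1/2}$ is $O(R^{\rho_k-c})$. The Euclidean covolume of $\Lambda_0$ is at least $1$, and hence
$v(\Z^r)=O(R^{\rho_k-c})v(\Lambda_0)$. Minimality gives $v(\Z^r)\ge R^{-\eta c}v(\Lambda_0)$. Since $\eta c\le1/2$, we get
$c\le\rho_k$ for large $R$.

Let $G_0(\theta)$ be the Gram matrix under $\Sigma_\theta$ of a basis of $\Lambda_0$. With $v_0=v(\Lambda_0)$, put
\[
G=R^{-2\eta}v_0^{-2}(\det G_0)\,G_0^{-1}.
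\]
Let $D\subset\Z^s$ be primitive of rank $j\ge1$, and let $D^\perp\subset\Lambda_0$ be its annihilator. By Jacobi's identity for
complementary minors, the squared covolume of $D$ under $G$ is
\[
\Bigl(\frac{\det G_0}{v_0^2}\Bigr)^{j-1}\cdot\frac{{\rm covol}_{\Sigma_\theta}(D^\perp)^2}{R^{2\eta j}v_0^2}.
\]
This function belongs to $\mathcal A$. The first factor has supremum $1$. The second has supremum at least $1$, by minimality.
For nonzero members of $\mathcal A$, the supremum of a product is at least a constant times the product of the suprema, by
analyticity and compactness. So (KM2) applies with $\varepsilon=R^{-\eta/2}$. Outside a set of measure $O(R^{-\alpha\eta/2})$,
every nonzero $y\in\Z^s$ satisfies
\[
y^\top G_0^{-1}y\ge R^{2\eta}y^\top Gy\ge R^\eta .
\]
If $h\in\Z^r\setminus E$, its inner products with the basis of $\Lambda_0$ form such a $y$, and
$h^\top\Sigma_\theta^{-1}h\ge y^\top G_0^{-1}y$. This gives (i).

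For (ii), let $P$ be the orthogonal projection onto $E^\perp$. Since $\dim E<\rho(\bm x)$, the function
$\det(B^\top PB)\in\mathcal A$ is not identically zero. By compactness of the Grassmannians, its supremum over $\mathcal B$ is
bounded below uniformly in $E$. By (KM1) it is at least $R^{-\delta}$ outside a set of measure $O(R^{-\alpha\delta})$.

Both bounds hold with a power of $R$ to spare, and $\Sigma_\theta$ changes by a bounded factor on a dyadic range of $R$. The
Borel--Cantelli lemma along $R=2^l$ completes the proof.
\end{proof}

By Lemma~\ref{L2}, it suffices to show that $E\chi(Z)e(\xi\cdot T)$ is negligible, uniformly for
$R^{1-\delta}\le|\xi|\le R^{k+\delta}$. Regard $\chi e(\xi\cdot T)$ as a function of all coordinates of $Y$. A derivative of order
$j$ enters $T-P_0$ only through the terms $R^{-i}P_i$ with $i\ge\max(j-1,1)$. Integrate by parts in each coordinate. The Fourier
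transform of this function is then negligible in $L^1$ outside the set of frequencies
\begin{equation}\label{freq}
\omega=P_0^\top\xi+\omega',\qquad|\omega'_j|\lesssim1+|\xi|R^{-\max(j-1,1)},
\end{equation}
where $\omega_j'$ is the block of order $j$. Its $L^1$ norm is at most a power of $R$. It remains to show that $Ee(\omega\cdot Z)$
is negligible for such $\omega$.

Given a tuple as in Lemma~\ref{L3}, let $v\in\R^r$ have entries $\omega\cdot\{Y(x_i)-Y(x_0)\}/R$. We claim that, for almost every
$\theta$ and all large $R$,
\begin{equation}\label{far}
{\rm dist}(v,\Z^r)\ge R^{\delta-1}\quad\text{for all $\xi$ and $\omega$ as above.}
\end{equation}
Indeed $v=\sum_jW_j\omega_j/R$, where $|\omega_j|/R\lesssim R^{k-j}$ for $j\le k$ and $|\omega_j|/R\lesssim R^{-1}$ for $j>k$. If
$h\in\Z^r$ is within $R^{\delta-1}$ of $v$, it follows that $h^\top\Sigma_\theta^{-1}h\lesssim1$. For small $\delta$, part (i) gives
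$h\in E$. On the other hand, by \eqref{freq},
\[
\bigl|v-B(\theta)\bm K_*^{-1/2}\xi/R\bigr|\lesssim|\xi|R^{-2}+R^{-1}.
\]
Part (ii) now gives $|\xi|/R\lesssim|\xi|R^{-2}+R^{-1}$. This contradicts $|\xi|\ge R^{1-\delta}$ and proves \eqref{far}.

For some $r$, the tuples with $\rho(\bm x)>\rho_k$ have positive measure. By Fubini's theorem, for almost every $\theta$ there is a
set of tuples of positive probability on which \eqref{far} holds for all $R$ beyond a common bound. Drawing the tuple at random from
$f(\cdot;\theta)$, we obtain
\[
1-|Ee(\omega\cdot Y/R)|^2=\frac1r\sum_{i=1}^rE(1-\cos2\pi v_i)\ge cR^{2\delta-2}.
\]
Hence $|Ee(\omega\cdot Z)|\le\exp(-cR^{2\delta}/2)$, as required.\qed

\section*{Appendix 3}
\subsection*{Proof of Theorem \ref{T2}}

We verify the hypothesis of Lemma~\ref{L2} with $k=2$. As in the classical lattice point problem, we use Poisson summation followed by
van der Corput's method. Let $\Pi$ be the orthogonal projection of $\R^q$ onto the orthogonal complement of those $u$ for which
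$u\cdot P_1$ vanishes on $\V\cap\ker P_0$. It has rank $q_1$.

\medskip\noindent\textbf{Step 1. Choice of a lattice.}
A \emph{move} is a finitely supported integer-valued function $c$ on the sample space with sum zero. Put $d=q+2$. Given moves
$c_1,\ldots,c_d$, let $\Gamma$ be the matrix with columns $\sum_xc_i(x)Y(x)$, and put $J=P_0\Gamma$. For a unit vector $u$ in the
range of $\Pi$ we require:
\begin{itemize}
\item[(G1)] $J$ has rank $q$, and $u\cdot P_1(\Gamma y)$ is nondegenerate on the plane $\ker J$.
\end{itemize}
Take the moves on a tuple $\bm x$ so long that the differences $Y(x_i)-Y(x_0)$ span $\V$. In case (b), take it also so long that
$q+2\rho(\bm x)\ge6$. Moves are then vectors in $\Z^r$. Condition (G1) says that a bordered determinant is nonzero, and by (C) this
determinant is a nonzero polynomial in the moves.

In case (b) we impose a second condition. If $q=1$, put $l=3$ and $\nu_i(\theta)=c_i^\top B(\theta)$. If $q=2$ or $3$, put $l=q+1$, and let
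$\nu_1,\ldots,\nu_l$ be the signed maximal minors of the matrix with rows $c_1^\top B(\theta),\ldots,c_l^\top B(\theta)$.
\begin{itemize}
\item[(G2)] The functions $\nu_1,\ldots,\nu_l$ are linearly independent on $\N$.
\end{itemize}
This too holds off the zero set of a nonzero polynomial. For $q=1$ this is clear from $\rho(\bm x)\ge3$. For $q=2$ or $3$, take a ball in
$\N$ on which $B$ has rank $q$. The spaces $\ker B(\theta)^\top$, for $\theta$ in the ball, span $\R^r$. Otherwise some fixed nonzero vector
would lie in the range of each $B(\theta)$, and analyticity would give $\rho(\bm x)\le1$. Consider $l$ pairs $(\theta^{(i)},c_i)$ with real
$c_i\in\ker B(\theta^{(i)})^\top$. They form a connected analytic manifold, on which none of the functions $\nu_i(\theta^{(i)})$ vanishes
identically. At a point where all are nonzero, the matrix $(\nu_j(\theta^{(i)}))$ is diagonal and invertible. With these $\theta^{(i)}$ fixed,
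its determinant is the required polynomial.

Thus integer moves satisfying both conditions exist. By Theorem~A of Kleinbock and Margulis (1998), (G2) implies that for almost every $\theta$
and every $\delta>0$,
\begin{equation}\label{dio}
|h\cdot\nu(\theta)|\ge c(\theta,\delta)|h|^{-(l-1)-\delta},\qquad h\in\Z^l\setminus\{0\}.
\end{equation}
There are only countably many systems of moves, so we discard all the exceptional sets at once. Now fix $\theta$. Cover the unit sphere of the
range of $\Pi$ by finitely many caps, each with a system of moves for which (G1) holds on a slightly larger cap.

\medskip\noindent\textbf{Step 2. Splitting the frequencies.}
By a smooth partition of unity, write $g_t^{\rm hi}$ as a sum of $O(\log^2R)$ pieces $g$. On the support of $\widehat g$ we have
$|\xi|\asymp RL$ and $|\Pi\xi|\asymp RL\varepsilon$, and the direction of $\Pi\xi$ lies in one cap. Here $L$ and $\varepsilon$ are dyadic, with
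$1\lesssim L\lesssim R$ and $R^{-3/4}\le\varepsilon\le1$. If $q_1=q$, only $\varepsilon\asymp1$ occurs. If $q_1<q$, there is also a
\emph{last piece} for each $L$. On it $|\Pi\xi|=O(RL\varepsilon)$ with $\varepsilon=R^{-3/4}$, and we use any one of our systems of moves.

The Bessel function formula for the Fourier transform of a ball gives
\begin{equation}\label{bessel}
\widehat g(\xi)=t^{(q-1)/2}(RL)^{-(q+1)/2}\sum_\pm e(\pm t|\xi|)\,b_\pm\{\xi/(RL)\}.
\end{equation}
The derivatives of order $j$ of $b_\pm$ are $O(\varepsilon^{-j})$, uniformly in $t>0$. It suffices to prove
\begin{equation}\label{goal}
E\chi(Z)g(T)=O(R^{-2-\delta}).
\end{equation}

\medskip\noindent\textbf{Step 3. Poisson summation.}
Shifting the law of $\sum_iY(x_i)$ by a difference $Y(x)-Y(x')$ changes it by $O(R^{-1})$ in total variation. To see this, condition on everything
except the choice between $x$ and $x'$, which leaves a binomial variable. The same bound follows for the columns of $\Gamma$. Splitting the sample
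into $M'$ blocks shows that every $M'$th finite difference of the law along these columns has norm $O(R^{-M'})$.

Let $w$ be a smooth function on the unit ball of $\R^d$, with compact support, integral $1$, and vanishing moments of orders $1$ to $M'-1$. Apply
Newton's interpolation formula to shifts by $\Gamma h$, with $h\in\Z^d$ and $|h|\le R^{1-\delta}$. For bounded $F$ it gives
\[
EF(Z)=E\sum_{h\in\Z^d}R^{-(1-\delta)d}w(h/R^{1-\delta})F(Z+\Gamma h/R)+O(R^{-\delta M'}\sup|F|).
\]
Take $F=\chi\cdot g(T)$ and $M'$ large. By Poisson's formula, it suffices to bound $\sum_{j\in\Z^d}I_j$ uniformly in $|z|\lesssim1$, where
\[
I_j=\int w_1(y)\,g\{T(z+\Gamma y)\}\,e(-Rj\cdot y)\dd y
\]
and $w_1$ is tame and supported in $|y|\le1$.

\medskip\noindent\textbf{Step 4. The Fourier coefficients.}
Use as coordinates $a=P_0z+Jy\in\R^q$ and the component $v\in\R^2$ of $y$ in $\ker J$. Define $j_N\in\R^q$ and $j_T\in\R^2$ by
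$j\cdot y=j_N\cdot Jy+j_T\cdot v$. Then
\[
T=a+R^{-1}P(a,v)+R^{-2}\times\text{tame}.
\]
Here $P$ is a quadratic polynomial with coefficients $\lesssim1$, whose part of degree two in $v$ is a fixed $\R^q$-valued form $A(v)$. Insert
$g(T)=\int\widehat g(\xi)e(\xi\cdot T)\dd\xi$ and put
\[
\lambda=j_N/L,\qquad\mu=Rj_T/L,\qquad\xi=RL\lambda+L\zeta .
\]
The nonlinear part of $\xi\cdot T$ is $L$ times a tame function. Integration by parts in $(a,v)$ therefore allows us to insert tame cutoffs
$|\zeta|\lesssim1$ and $|\mu|\lesssim1$, with negligible total error. In particular $|\lambda|\asymp1$. Moreover
\[
t|\xi|=tRL|\lambda|+tL\,\zeta\cdot\lambda/|\lambda|+\text{tame},
\]
and $b_\pm(\lambda+\zeta/R)$ is tame in $\zeta$. With $a_\pm=\mp t\lambda/|\lambda|$, the total phase in the term $\pm$ of \eqref{bessel} is
\[
RL(\lambda\cdot P_0z\pm t|\lambda|)+L\zeta\cdot(a-a_\pm)+L\lambda\cdot P(a,v)-L\mu\cdot v+\text{tame}.
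\]
Substitute $a=a_\pm+s/L$. The two Jacobians $L^q$ and $L^{-q}$ cancel. The integral over $\zeta$ restricts $s$ to $|s|\lesssim1$, and there
$L\lambda\cdot\{P(a,v)-P(a_\pm,v)\}$ is tame. Integrating out $s$ and $\zeta$ gives, up to negligible terms,
\begin{equation}\label{Ij}
\begin{split}
I_j={}&t^{(q-1)/2}(RL)^{-(q+1)/2}\sum_\pm e\{RL(\lambda\cdot P_0z\pm t|\lambda|)\}\\
&\times\int D_\pm(\lambda,\mu,v)\,e\{L\lambda\cdot P(a_\pm,v)-L\mu\cdot v\}\dd v .
\end{split}
\end{equation}
The amplitude $D_\pm$ is tame in $v$, and is tame in all its variables if $\varepsilon\gtrsim1$. It vanishes unless $|\mu|+|v|\lesssim1$ and $\lambda$ is
within $\lesssim R^{-1}$ of the support of $b_\pm$.

Except for a last piece, (G1) shows that both eigenvalues of $\lambda\cdot A$ have modulus $\asymp\varepsilon$. Parseval's formula for a Gaussian phase
then bounds the integral in \eqref{Ij} by $\lesssim(1+L\varepsilon)^{-1}$. If $\varepsilon\gtrsim1$, completing the square and using the same formula
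evaluates the integral as
\begin{equation}\label{gauss}
L^{-1}D^*_\pm(\lambda,\mu)\,e\{L\Phi_\pm(\lambda,\mu)\}.
\end{equation}
Here $\Phi_\pm$ is the stationary value of $\lambda\cdot P(a_\pm,v)-\mu\cdot v$ in $v$, and both $D_\pm^*$ and $\Phi_\pm$ are tame.

\medskip\noindent\textbf{Step 5. Counting the terms.}
The contributing $j$ have $|j_N|\asymp L$ and $|j_T|\lesssim L/R\lesssim1$. Each unit cube of values of $j_N$ therefore accounts for $\lesssim1$ of them.
So there are $\lesssim L^{q-q_1}(1+L\varepsilon)^{q_1}$ in all. For $q\ge4$ this gives
\[
\sum_j|I_j|\lesssim t^{(q-1)/2}R^{-2}(L/R)^{(q-3)/2}(\varepsilon+L^{-1})^{q_1-1}.
\]
For a last piece there is a further factor $L(\varepsilon+L^{-1})$. Since $q_1\ge2$ and $\varepsilon=R^{-3/4}$, such a piece contributes $\lesssim R^{-5/2}$.

For $q=2$ or $3$, let $j'$ consist of the first $q+1$ coordinates of $j$. The vector $\nu$ is nonzero and annihilates the corresponding part of
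$J^\top j_N$. Hence $0<|j'|\lesssim L$ and $|\nu\cdot j'|\lesssim L/R$, and each $j'$ comes from $\lesssim1$ vectors $j$. By \eqref{dio}, the values
$\nu\cdot j'$ are separated from each other and from zero by $\gtrsim L^{-q}$. The number of terms is thus $\lesssim L^q(L/R)$.

For $q=1$, the lattice $\{(j_N,Rj_T)\}$ is dual to $\{(Jh,v(h)/R):h\in\Z^3\}$, which has covolume $\asymp R^{-2}$. Every nonzero vector of the latter has length
$\gtrsim R^{-2/3}$. This follows from \eqref{dio} if $|h|\le R^{1/3}$, and is immediate otherwise. By Minkowski's second theorem and duality, all successive minima
of the first lattice are $\gtrsim R^{2/3}$ and $\lesssim R^{2/3}$. The number of terms is thus $\lesssim L(L/R)^2$.

In all cases other than a last piece, we conclude that
\[
\sum_j|I_j|\lesssim t^{(q-1)/2}R^{-2}(L/R)^{1/2}(\varepsilon+L^{-1}).
\]
This proves \eqref{goal} unless $L\gtrsim R$, $\varepsilon\gtrsim1$ and, for $q\ge2$, $t\gtrsim1$, with a larger constant $C$ in the notation.

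\medskip\noindent\textbf{Step 6. Cancellation in the remaining range.}
By \eqref{Ij} and \eqref{gauss}, it now suffices to show that for an absolute constant $c>0$,
\begin{equation}\label{cancel}
\sum_jD^*(\lambda,\mu)e(\Psi)\lesssim R^{q-c},\qquad
\Psi=RL(\lambda\cdot P_0z\pm t|\lambda|)+L\Phi_\pm(\lambda,\mu).
\end{equation}
Indeed, this gives $\sum_jI_j\lesssim R^{-2-c}$, and we may take $\delta$ small. The sum has $\lesssim R^q$ terms.

We use van der Corput's derivative test (Titchmarsh, 1986, Theorem~5.13). If $\sigma\ge3$ and $|\varphi^{(\sigma)}|\asymp\Lambda$ on $[0,N]$, it implies
\begin{equation}\label{vdc}
N^{-1}\sum_{i=1}^Ne\{\varphi(i)\}=O\bigl\{\Lambda^{1/(2^\sigma-2)}+(N^3\Lambda)^{-1/(2^\sigma-2)}\bigr\}.
\end{equation}
Put $\eta=10^{-3}$. We shall choose $j^0\in\Z^d$ and $N$ so that $(\lambda,\mu)$ moves by $\lesssim R^{-2\eta}$ along each progression $j+ij^0$, $0\le i\le N$.
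Average the sum in \eqref{cancel} over these shifts, and replace $D^*$ by its value at $i=0$. The error is $\lesssim R^{q-2\eta}$. It remains to save a power of $R$
in \eqref{vdc}, with $\varphi(i)=\Psi(j+ij^0)$, for all but $\lesssim R^{q-c}$ starting points $j$.

Suppose first that $q\ge2$. Minkowski's theorem gives $j^0\ne0$ with $|j_N^0|=O(R^{0.9})$ and $|j_T^0|\le R^{-0.9}$. Then $|j_N^0|$ is bounded below. Passing to a
multiple, we may assume
\[
R^{-0.9}\le h:=|j_N^0|/R=O(R^{-0.1}),\qquad|j^0_T|=O(R^{-0.8}).
\]
Put $h_1=\max(h,R^{-0.8})$ and $N=\lfloor R^{-2\eta}/h_1\rfloor$. Let $\sigma$ be the least integer with $R^2h^\sigma\le R^{-0.05}$. Then $3\le\sigma\le21$ and
$R^2h^\sigma\ge hR^{-0.05}$. Also $\sigma=3$ whenever $h_1>h$.

The derivative of order $\sigma$ of $|\lambda|$ in the direction $e_0=j_N^0/|j_N^0|$ is $|\lambda|^{1-\sigma}p_\sigma(e_0\cdot\lambda/|\lambda|)$, where $p_\sigma$ is a
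nonzero polynomial of degree at most $\sigma$. Discard the starting points with $|p_\sigma|<R^{-\eta}$. Since $q\ge2$, their directions fill a set of measure
$O(R^{-\eta/42})$ on the sphere, and counting by unit cubes shows that there are $\lesssim R^{q-\eta/42}$ of them.

For the other starting points, $p_\sigma$ changes by at most a factor $2$ along the progression. The term $\pm RLt|\lambda|$ contributes
$\gtrsim R^{2-\eta}h^\sigma$ to $|\varphi^{(\sigma)}|$. The term $L\Phi_\pm$ contributes only $\lesssim Rh_1^\sigma\le R^{-0.7}R^2h^\sigma$. So \eqref{vdc} applies with
\[
\Lambda\lesssim R^{-0.05},\qquad N^3\Lambda\gtrsim R^{-0.05-7\eta}h/h_1^3\gtrsim R^{0.15-7\eta}.
\]

Finally let $q=1$. By Step~5, the lattice of points $(\lambda,\mu)$ has a basis of vectors of length $\lesssim R^{-1/3}$, and has covolume $\gtrsim R^{-1}$. So one basis vector
$(\lambda^0,\mu^0)$ has $|\lambda^0|\gtrsim R^{-1/3}$. Take it as the step, with $N=\lfloor R^{1/3-2\eta}\rfloor$.

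The sign of $\lambda$ is fixed, so $a_\pm$ is constant. Hence $\Psi$ is a linear function minus $LA^*(\mu)/\lambda$, where $A^*(\mu)=\mu^\top A^{-1}\mu/4$. With
$\bar\mu=\mu-\lambda\mu^0/\lambda^0$,
\[
\varphi(i)=(\text{affine in }i)-\frac{LA^*(\bar\mu)}{\lambda+i\lambda^0}.
\]
The relevant region in which $|A^*(\bar\mu)|\le2R^{-\eta}$ has volume $\lesssim R^{-\eta/2}$, and the cells of the lattice have diameter $\lesssim R^{-1/3}$. So only
$\lesssim R^{1-\eta/2}$ starting points have $|A^*(\bar\mu)|<R^{-\eta}$. For the others, \eqref{vdc} applies with $\sigma=4$ and
$R^{-1/3-\eta}\lesssim\Lambda\lesssim R^{-1/3}$, so that $N^3\Lambda\gtrsim R^{2/3-7\eta}$. This proves \eqref{cancel} and the theorem.\qed

\section*{Appendix 4}
\subsection*{Proof of Theorem \ref{T3}(c)}

Let $n$ run through the integers for which all expected counts are integers. Identify $Z$ with $R$ times the vector of centred cell frequencies. The dual lattice consists of the
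integer-valued functions $j$ on the cells, modulo constants. Write $j\cdot z=j_N\cdot a+j_T\cdot v$, where $a=P_0z$ and $v$ records the margins. In the Gaussian limit $a$ and $v$
are independent.

The functions with zero conditional mean given the row and given the column form a rational subspace. So there are nonzero $j$ with $j_T=0$. Let $\tau_0$ be the least value of
$|j_N|$ among them. Take a smooth bump $\phi\ge0$ supported in $(t_0,2t_0)$, and put $g(\tau)=\phi(|\tau|)e(R\tau_0|\tau|)$. The local Edgeworth expansion for lattice vectors
(Bhattacharya and Ranga Rao, 1976, Section~22) and Poisson's formula give
\[
E\chi(Z)g(T)=\sum_j\int\chi\,g(T)\,e(-Rj\cdot z)\,\psi\dd z+O(R^{-3}).
\]

Use $(T,v)$ as coordinates. Integration by parts shows that all terms are together negligible, except the finitely many with $j_T=0$ and $|j_N|=\tau_0$. In particular the term
$j=0$ is negligible. For the remaining terms the phase is
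\[
R(\tau_0|T|-j_N\cdot T)+j_N\cdot P_1(T,v)+R^{-1}\times\text{tame}.
\]
Apply stationary phase in the direction of $T$, at $u_j=j_N/\tau_0$. The opposite direction is removed by oscillation in $|T|$. With a constant $c_0\ne0$ and a Gaussian vector $V$,
we obtain
\[
R^{(q-1)/2}E\chi g(T)\to c_0\sum_j\int\phi(t)\,t^{(q-1)/2}e^{-t^2/2}\,Ee\{j_N\cdot P_1(tu_j,V)\}\dd t .
\]
The null hypothesis consists of the products of the two margins. Therefore $j_N\cdot P_1(0,V)$ is a bilinear form in the fluctuations of the row and column margins, which are
independent centred Gaussian vectors. Its characteristic function is positive. So the limit is nonzero when $t_0$ is small.

The function $\phi(t)e(R\tau_0t)$ has total variation $O(R)$, and its integral against the formal law of $|T|$ is negligible. Integrating by parts in $t$, we see that the true and
formal distribution functions of $|T|$ differ somewhere by at least $cR^{-(q+1)/2}$. Since $q\le3$, this exceeds the errors in \eqref{smooth} and Lemma~\ref{L1} with $k=2$, and the
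claim follows.\qed

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Angst, J. and Poly, G. (2017). A weak Cram\'er condition and application to Edgeworth expansions. {\it Electron. J. Probab.} 22.
\item Bhattacharya, R.N. and Ghosh, J.K. (1978). On the validity of the formal Edgeworth expansion. {\it Ann. Statist.} 6, 434--451.
\item Bhattacharya, R.N. and Ranga Rao, R. (1976). {\it Normal Approximation and Asymptotic Expansions}. Wiley.
\item Breuillard, E. (2005). Distributions diophantiennes et th\'eor\`eme limite local sur $\R^d$. {\it Probab. Theory Related Fields} 132, 39--73.
\item Chandra, T.K. and Ghosh, J.K. (1979). Valid asymptotic expansions for the likelihood ratio statistic and other perturbed chi-square variables. {\it Sankhy\=a A} 41, 22--47.
\item Cordeiro, G.M. and Ferrari, S.L.P. (1991). A modified score test statistic having chi-squared distribution to order $n^{-1}$. {\it Biometrika} 78, 573--582.
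\item Decrouez, G. and Hall, P. (2014). Normal approximation and smoothness for sums of means of lattice-valued random variables. arXiv:1309.7752.
\item de Saxc\'e, N. (2023). Non-divergence in the space of lattices. {\it Groups Geom. Dyn.} 17.
\item Dolgopyat, D. and Fernando, K. (2023). An error term in the central limit theorem for sums of discrete random variables. {\it Int. Math. Res. Not.}
\item Esseen, C.-G. (1945). Fourier analysis of distribution functions. {\it Acta Math.} 77, 1--125.
\item Frydenberg, M. and Jensen, J.L. (1989). Is the `improved likelihood ratio statistic' really improved in the discrete case? {\it Biometrika} 76, 655--661.
\item G\"otze, F. and Ulyanov, V.V. (2003). Asymptotic distribution of $\chi^2$-type statistics. Preprint, Universit\"at Bielefeld.
\item Kleinbock, D.Y. and Margulis, G.A. (1998). Flows on homogeneous spaces and Diophantine approximation on manifolds. {\it Ann. of Math.} 148, 339--360.
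\item Lawley, D.N. (1956). A general method for approximating to the distribution of likelihood ratio criteria. {\it Biometrika} 43, 295--303.
\item Lindenstrauss, E., Margulis, G., Mohammadi, A. and Shah, N. (2019). Quantitative behavior of unipotent flows and an effective avoidance principle. arXiv:1904.00290.
\item Puchkin, N. and Ulyanov, V. (2023). Inference via randomized test statistics. arXiv:2112.06583.
\item Taneichi, N. and Sekiya, Y. (2007). Improved transformed statistics for the test of independence in $r\times s$ contingency tables. {\it J. Multivariate Anal.} 98.
\item Terrell, G.R. (2002). The gradient statistic. {\it Comput. Sci. Statist.} 34, 206--215.
\item Titchmarsh, E.C. (1986). {\it The Theory of the Riemann Zeta-Function}, 2nd ed. Oxford University Press.
\item Ulyanov, V.V. and Zubov, V.N. (2009). Refinement on the convergence of one family of goodness-of-fit statistics to chi-squared distribution. {\it Hiroshima Math. J.} 39, 133--161.
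\item Vargas, T.M., Ferrari, S.L.P. and Lemonte, A.J. (2013). Gradient statistic: higher-order asymptotics and Bartlett-type correction. {\it Electron. J. Stat.} 7, 43--61; arXiv:1206.2206.
\item Williams, D.A. (1976). Improved likelihood ratio tests for complete contingency tables. {\it Biometrika} 63, 33--37.
\item Yarnold, J.K. (1972). Asymptotic approximations for the probability that a sum of lattice random vectors lies in a convex set. {\it Ann. Math. Statist.} 43, 1566--1580.
\end{description}
}
\end{document}
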